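\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Invariance of the Benjamin-Ono Gibbs measure]{A short proof of the invariance of the Benjamin-Ono Gibbs measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Deng's theorem that the periodic Benjamin-Ono equation has an almost surely defined global flow which preserves the Gibbs measure. Stationary solutions are obtained by compactness. We show that they are determined by their initial data by following the eigenfunctions of the Lax operator along their Fourier truncations. The proof uses no gauge transform, no Fourier restriction norm and no low regularity well-posedness theorem.
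\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Benjamin-Ono equation on the circle,
\begin{equation}\label{bo}
u_t+Hu_{xx}=uu_x,\qquad x\in\T=\R/2\pi\mathbb{Z},
\end{equation}
where $H$ is the Fourier multiplier with symbol $-\ii\,\mathrm{sgn}(n)$, and $u$ is real with mean zero. The equation is Hamiltonian, with energy
\[
E[u]=\int_\T\Big(\frac12|\partial_x^{1/2}u|^2-\frac16u^3\Big)\dd x.
\]
Smooth data give rise to unique global smooth solutions \cite{ABFS89}, which we call \emph{classical}. Using the gauge transform of Tao \cite{Ta04}, Molinet \cite{Mo08} extended the flow to $L^2$.

The study of Gibbs measures for dispersive equations goes back to Lebowitz-Rose-Speer \cite{LRS88} and Bourgain \cite{Bo94}. For \eqref{bo} the measure was constructed by Tzvetkov \cite{Tz10}, and it gives no mass to $L^2$. Deng \cite{De15} proved that it is invariant under an almost surely defined global flow. His proof builds a local theory below $L^2$, uniformly for a family of truncated equations, from several gauge transforms and a long series of multilinear estimates. Burq-Thomann-Tzvetkov \cite{BTT18} showed that compactness alone gives solutions whose distribution at each time is the Gibbs measure. Their argument gives no uniqueness, and hence no flow.

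The deterministic theory has since been completed by integrable methods. Well-posedness in $H^\sigma$ for $\sigma>-1/2$ was proved by G\'erard-Kappeler-Topalov \cite{GKT23}, using the Birkhoff coordinates of \cite{GK21}, and by Killip-Laurens-Vi\c{s}an \cite{KLV24}, using commuting flows. The latter authors point out that their method is suited to proving invariance as well, along the lines of \cite[Theorem 3.4]{KMV20}, but do not carry this out. G\'erard \cite{Ge23} found an explicit formula for classical solutions.

Here we prove that the solutions produced by compactness must also obey G\'erard's formula. This supplies the missing uniqueness, and Deng's theorem follows. Apart from textbook analysis, we assume only the existence and uniqueness of classical solutions and the construction of the measure.

\subsection{Notation and preliminaries}
We write $f=\sum f_ne_n$ with $e_n=e^{\ii nx}$, and set
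\[
(f,g)=\sum f_n\overline{g_n},\qquad \|f\|_{H^\sigma}^2=\sum\langle n\rangle^{2\sigma}|f_n|^2,\qquad \langle n\rangle=1+|n|.
\]
The projections onto the frequencies $|n|\le N$, $n\ge0$ and $n\ne0$ are $\Pi_N$, $\mathbb{P}_+$ and $\mathbb{P}_{\ne0}$. The letters $N$ and $M$ always denote powers of two, and we fix
\[
s=1/10.
\]
We use the standard product estimate
\begin{equation}\label{prod}
\|fg\|_{H^\gamma}\lesssim\|f\|_{H^\alpha}\|g\|_{H^\beta}\quad\text{if }\ \alpha+\beta>0,\ \ \gamma\le\min(\alpha,\beta),\ \ \gamma<\alpha+\beta-\tfrac12.
\end{equation}

Let $\V^\sigma$ be the space of real elements of $H^\sigma$ with mean zero. Let $\V^\infty$ consist of the smooth ones, and let $\V^{0-}=\bigcap_{\sigma>0}\V^{-\sigma}$ with its Fr\'echet topology. We also need the Besov-type space $Z\subset\V^{0-}$ defined by
\[
\|f\|_Z=\sup_{d\ge0}Y_d(f)^{1/4}<\infty,\qquad Y_d(f)=2^{-d}\sum_{2^d\le n<2^{d+1}}n^2|f_n|^4.
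\]
By Cauchy-Schwarz, $\sum_{2^d\le n<2^{d+1}}|f_n|^2\le\|f\|_Z^2$. Thus bounded subsets of $Z$ are precompact in $\V^{-\sigma}$ for every $\sigma>0$.

\subsection{The main results, and the key point}
Below $L^2$ the nonlinearity has to be defined as a limit. We put $W^N(f)=\mathbb{P}_{\ne0}\big((\Pi_Nf)^2\big)$.

\begin{definition}\label{adm}
Let $I$ be an interval. A function $u\in C(I;\V^{-s})$ is a \emph{solution} of \eqref{bo} if $W^N(u)$ converges in $L^1_{\mathrm{loc}}(I;H^{-s})$ to some $W$, and $u_t+Hu_{xx}=\frac12W_x$ in the sense of distributions. The solution is \emph{admissible} if moreover
\begin{equation}\label{flux}
\big(\Pi_NW-W^N(u)\big)\cdot H\Pi_Nu\to0\quad\text{in }L^1_{\mathrm{loc}}(I;H^{-3/4}).
\end{equation}
\end{definition}

Condition \eqref{flux} is automatic when $u\in L^4_{t,x}$, since the first factor then tends to zero in $L^2_{t,x}$ and the second is bounded there. It resembles the vanishing of the energy flux of Duchon-Robert \cite{DR00} for the Euler equations.

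\begin{theorem}[The flow, and uniqueness]\label{main}
\hfill

(1) The classical solution map extends to a continuous map $(t,f)\mapsto\Phi_tf$ from $\R\times\V^{0-}$ to $\V^{0-}$, and $\Phi_{t+t'}=\Phi_t\Phi_{t'}$.

(2) On any interval containing $0$, there is at most one admissible solution $u$ with given initial value $f$. If $f\in\V^{0-}$, then this solution satisfies $u(t)=\Phi_tf$.
\end{theorem}

\begin{theorem}[Measure invariance]\label{main2}
Let $\rho$ be the Wiener measure described in Section \ref{gibbs}. There is a Borel set $\Sigma\subset\V^{0-}$ with $\rho(\Sigma)=1$ such that the following holds. For every $f\in\Sigma$, equation \eqref{bo} has exactly one admissible solution on $\R$ with initial value $f$. This solution is $t\mapsto\Phi_tf$, and it is bounded in $Z$ on bounded time intervals. The maps $\Phi_t$ form a one parameter group of bijections of $\Sigma$, and they preserve the Gibbs measure $\nu$ for every choice of the cutoff $\zeta$ in its definition.
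\end{theorem}

\begin{remark}
Theorem \ref{main2} is \cite[Theorem 1.2]{De15}, with one change of formulation. Deng states uniqueness in a space $\mathcal{BO}^T$ defined through his gauge transforms, whereas Definition \ref{adm} involves only $u$. The solutions are the same. Indeed, by \cite[Theorems 1.1 and 13.1]{De15}, his local solution with data $f$ is the limit of the classical solutions with data $\Pi_Nf$, so it equals $\Phi_tf$ by Theorem \ref{main}(1). His phase space $Z_1$ is the analogue of $Z$ with an exponent slightly above $2$ in place of $4$, and $Z\subset Z_1\subset\V^{0-}$. We do not reprove his local theory in the metric of $\mathcal{BO}^T$, which is an intermediate step in his argument and plays no role in ours.
\end{remark}

The key point is as follows. If $u$ is a solution, then $v=\Pi_Nu$ is smooth in $x$ and solves \eqref{bo} with a forcing term $r_x$. This term is rough, but it enters the motion of the spectral data of the Lax operator only through pairings $(r_xy,z)$, where $y$ and $z$ solve eigenvalue-type equations. These equations identify the roughest parts of $y_x$ and $z_x$. After one integration by parts, only $r$ and $r\cdot Hv$ remain to be estimated (Lemma \ref{key}). Both are functions of $u$ at a single time, so for a stationary solution they are controlled by a Gaussian variance computation.

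Much of the surrounding material is known, and we include proofs to keep the paper self-contained. The Lax pair is due to Nakamura \cite{Na79} and Bock-Kruskal \cite{BK79}, and we use the form favored in \cite{Wu16,KLV24}. The spectral gap, and the idea of describing a potential by the scalar products in Lemma \ref{motion}, come from \cite{GK21,GKT23}. Formula \eqref{formula} and its derivation from the shift operator are G\'erard's \cite{Ge23}. Theorem \ref{main}(1) is a weak form of the results of \cite{GKT23,KLV24}, and the bound behind it is of the type found in \cite{Tal21,KLV24}. Explicit formulas were used to extend the flows of related equations in \cite{GP23,Ba24}. The compactness argument follows \cite{AC90,BTT18}. To our knowledge, the new ingredients are the stability of \eqref{formula} under rough forcing, the resulting Theorem \ref{main}(2), and the observation that stationary solutions satisfy \eqref{flux}.

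\subsection{Plan of the paper}
Section \ref{lax} introduces the Lax operator and proves the key estimate. Section \ref{prob} recalls the Gibbs measure and contains the Gaussian computation. Section \ref{stab} proves the stability of the explicit formula, and Section \ref{proofs} deduces the two theorems.

\section{The Lax operator, and linear estimates}\label{lax}

Let $H^\sigma_+=\mathbb{P}_+H^\sigma$, and define $L^2_+$ and $C^\infty_+$ likewise. On these spaces we consider
\[
D=-\ii\partial_x,\qquad Sy=e_1y,\qquad T_uy=\mathbb{P}_+(uy),\qquad L_u=D-\tfrac12T_u.
\]
Let $u\in\V^{-s}$. By \eqref{prod} and duality,
\[
|(uy,z)|\lesssim\|u\|_{H^{-s}}\|y\|_{H^{2/5}}\|z\|_{H^{2/5}}.
\]
Interpolating $H^{2/5}$ between $L^2$ and $H^{1/2}$, we find for each $K$ a number $\kappa(K)\ge1$ such that, as quadratic forms on $H^{1/2}_+$,
\begin{align}
L_u+\kappa(K)&\ge\tfrac12(D+1)&&\text{if }\|u\|_{H^{-s}}\le K,\label{lower}\\
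L_u+\kappa&\le C(\kappa+\|u\|_{H^{-s}})(D+1)&&\text{for all }u\text{ and all }\kappa\ge1.\label{upper}
\end{align}
Thus $L_u$ defines a self-adjoint operator on $L^2_+$ with form domain $H^{1/2}_+$ and compact resolvent. Its eigenvalues $\lambda_0\le\lambda_1\le\cdots$ satisfy $|\lambda_a|\lesssim_{a,K}1$ by the min-max principle. If $u$ and $y$ are smooth, then every solution $z$ of $(L_u-\lambda)z=y$ is smooth, by iterating the equation.

\begin{lemma}\label{gap}
We have $\lambda_{a+1}\ge\lambda_a+1$. Each $\lambda_a$, and its rank one spectral projection, depends continuously on $u\in\V^{-s}$.
\end{lemma}

\begin{proof}
The shift $S$ is an isometry onto the hyperplane $\{1\}^\perp$, and
\[
(L_uSy,Sy)=((L_u+1)y,y).
\]
So the restriction of the form to this hyperplane has eigenvalues $\lambda_a+1$. These interlace with the $\lambda_a$ by min-max, which proves the first claim. Next, $L_u+\kappa$ is an isomorphism from $H^{1/2}_+$ to $H^{-1/2}_+$ depending continuously on $u$. Hence the resolvent is norm continuous in $u$, which proves the second claim.
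\end{proof}

For $v\in\V^\infty$, let $A_v$ be the symmetric operator on $C^\infty_+$ with matrix
\[
(A_ve_m,e_n)=n^2\delta_{nm}-\min(n,m)\,v_{n-m},\qquad n,m\ge0.
\]

\begin{lemma}\label{algebra}
With $L=L_v$ and $A=A_v$, we have
\begin{equation}\label{identities}
A1=0,\qquad AS=S(A+2L+1),\qquad \ii[L,A]=\tfrac12T_{Hv_{xx}-vv_x}.
\end{equation}
\end{lemma}

\begin{proof}
The row and the column of $A$ with index $0$ vanish. Replacing $(n,m)$ by $(n+1,m+1)$ adds $(2n+1)\delta_{nm}-v_{n-m}$ to the matrix entry, and this is the entry of $2L+1$. The first two identities follow.

Both sides of the third identity are symmetric, so we may assume $k=n-m\ge0$. Writing $A=D^2-B$, we have
\[
[A,L]=-\tfrac12[D^2,T_v]-[B,D]+\tfrac12[B,T_v].
\]
The $(n,m)$ entry of the first two terms together is $-\frac12(n^2-m^2)v_k+mkv_k=-\frac12k^2v_k$. That of the last term is
\[
\frac12\sum_{j\ge0}\big(\min(n,j)-\min(j,m)\big)v_{n-j}v_{j-m}=\frac12\sum_{l\in\mathbb{Z}}c(l)\,v_{k-l}v_l,
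\]
where $c(l)=\min(k,\max(l,0))$. Since $c(l)+c(k-l)=k$, this equals $\frac k4(v^2)_k$. Multiplying the total by $-\ii$ gives $\frac12(Hv_{xx}-vv_x)_k$.
\end{proof}

We now come to the key estimate. For $y\in C^\infty_+$ put $\|y\|_*=\|y\|_{H^{1/2}}+\|L_vy\|_{H^{1/2}}$.

\begin{lemma}\label{key}
Let $v,r\in\V^\infty$ with $\|v\|_{H^{-s}}\le K$. Then for all $y,z\in C^\infty_+$,
\[
|(r_xy,z)|\lesssim_K\big(\|r\|_{H^{-s}}+\|r\cdot Hv\|_{H^{-3/4}}\big)\|y\|_*\|z\|_*.
\]
\end{lemma}

\begin{proof}
We have $Dy=L_vy+\frac12\mathbb{P}_+(vy)$, and \eqref{prod} gives $\|vy\|_{H^{-1/4}}\lesssim_K\|y\|_{H^{1/2}}$. Therefore $\|y\|_{H^{3/4}}\lesssim_K\|y\|_*$.

Write $v=v_++v_-$, where $v_+=\mathbb{P}_+v$ and $v_-=\overline{v_+}$. The product $v_+y$ has no negative frequencies, so
\[
Dy=\tfrac12v_+y+\tilde y,\qquad \tilde y=L_vy+\tfrac12\mathbb{P}_+(v_-y).
\]
For $n\ge0$ we have $(v_-y)_n=\sum_{m\ge1}v_{-m}y_{n+m}$, and $\langle n\rangle^s\le\langle m\rangle^{s-3/4}\langle n+m\rangle^{3/4}$. By Minkowski and Cauchy-Schwarz,
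\[
\|\mathbb{P}_+(v_-y)\|_{H^s}\le\|y\|_{H^{3/4}}\sum_{m\ge1}\langle m\rangle^{s-3/4}|v_{-m}|\lesssim\|y\|_{H^{3/4}}\|v\|_{H^{-s}},
\]
because $4s-\frac32<-1$. Hence $\|\tilde y\|_{H^s}\lesssim_K\|y\|_*$. The same bounds hold for $z$.

Since $v_+-v_-=\ii Hv$, we obtain
\[
D(y\bar z)=Dy\cdot\bar z-y\cdot\overline{Dz}=\tfrac{\ii}{2}Hv\cdot y\bar z+\big(\tilde y\,\bar z-y\,\overline{\tilde z}\,\big).
\]
By \eqref{prod}, the $H^{3/4}$ norm of $y\bar z$ and the $H^s$ norm of the last bracket are both $\lesssim_K\|y\|_*\|z\|_*$. It remains to insert this into $(r_xy,z)=\frac{-\ii}{2\pi}\int_\T r\,D(y\bar z)\dd x$.
\end{proof}

\section{The probabilistic ingredients}\label{prob}

\subsection{The Gibbs measure}\label{gibbs}
Let $(g_n)_{n\ge1}$ be independent standard complex Gaussians, and put $g_{-n}=\overline{g_n}$. The Wiener measure $\rho$ is the law of
\[
f=\sum_{n\ne0}\frac{g_n}{2\sqrt{\pi|n|}}\,e_n,
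\]
and $\rho(\V^{0-})=1$. Fix $\zeta\in C_c^\infty(\R;[0,1])$ equal to $1$ near $0$, and set
\[
\mathfrak{m}_N=\int_\T(\Pi_Nf)^2\dd x-\sum_{n=1}^N\frac1n,\qquad \mathfrak{c}_N=\int_\T(\Pi_Nf)^3\dd x,\qquad \theta_N=\zeta(\mathfrak{m}_N)\,e^{\mathfrak{c}_N/3}.
\]

\begin{proposition}[Tzvetkov \cite{Tz10}]\label{tz}
The sequences $\mathfrak{m}_N$ and $\mathfrak{c}_N$ converge in $L^2(\rho)$ to limits $\mathfrak{m}$ and $\mathfrak{c}$. The sequence $\theta_N$ converges to $\theta=\zeta(\mathfrak{m})e^{\mathfrak{c}/3}$ in $L^p(\rho)$ for every $p<\infty$.
\end{proposition}

This is Theorem 1 of \cite{Tz10} together with its proof; see also \cite[Section 1.3]{BTT18}.\footnote{The coefficient of $\mathfrak{c}_N$ there is $-2/3$. This makes no difference, by the symmetry $f\mapsto-f$ and the inequality $e^{x/3}\le1+e^{2x/3}$.} The Gibbs measure is defined by $\mathrm{d}\nu=\theta\dd\rho$.

\subsection{A variance estimate}
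The quadratic part of the next lemma is essentially contained in \cite{Tz10,BTT18}.

\begin{lemma}\label{gauss}
Let $\chi:\mathbb{Z}^2\to[-1,1]$ be finitely supported, and suppose $\chi(n_1,n_2)=0$ whenever $n_1+n_2=0$ or $|n_1|+|n_2|\le N$. Let $R=\sum\chi(n_1,n_2)f_{n_1}f_{n_2}e_{n_1+n_2}$. Then, uniformly in $\chi$,
\[
\int\Big(\|R\|_{H^{-s}}^2+\|R\cdot H\Pi_Nf\|_{H^{-3/4}}^2\Big)\dd\rho\lesssim N^{-1/20}.
\]
\end{lemma}

\begin{proof}
Put $\delta=1/20$. All indices $n_i$ below are nonzero, so $|n_1n_2|\ge N/2$ on the support of $\chi$. Consider the monomials $f_{n_1}\cdots f_{n_j}$, with $j=2$ or $3$, in which no two indices add up to zero. By the rotation invariance of each $g_n$, two such monomials are orthogonal in $L^2(\rho)$ unless their indices agree up to order. Their contribution to the $k$-th Fourier coefficient of $R$ (for $j=2$), or of $R\cdot H\Pi_Nf$ (for $j=3$), therefore has second moment
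\[
\lesssim\sum_{n_1+\cdots+n_j=k}\frac{|\chi(n_1,n_2)|}{|n_1\cdots n_j|}\lesssim N^{-\delta}\sum_{n_1+\cdots+n_j=k}|n_1\cdots n_j|^{\delta-1}\lesssim N^{-\delta}\langle k\rangle^{j\delta-1}.
\]
This is summable against $\langle k\rangle^{-2s}$ when $j=2$, and against $\langle k\rangle^{-3/2}$ when $j=3$.

There remain the cubic terms with $\{n_1,n_2\}=\{-n_3,k\}$, where $n_3$ is the frequency of $H\Pi_Nf$. They occur only when $k\neq0$ and $N-|k|<|n_3|\le N$. By the triangle inequality, their sum has $L^2(\rho)$ norm
\[
\lesssim|k|^{-1/2}\sum_{N-|k|<|n_3|\le N}\frac1{|n_3|}\lesssim N^{-1/2}\log(2N),
\]
since the sum over $n_3$ is $O(|k|/N)$ for $|k|\le N/2$ and is always $O(\log(2N))$. Squaring and summing against $\langle k\rangle^{-3/2}$ completes the proof.
\end{proof}

For $M\ge N$, both $W^M-W^N$ and $\Pi_NW^M-W^N$ have the form of $R$. Therefore
\begin{equation}\label{static}
\|W^M-W^N\|_{L^2(\rho;H^{-s})}+\big\|(\Pi_NW^M-W^N)\cdot H\Pi_Nf\big\|_{L^2(\rho;H^{-3/4})}\lesssim N^{-1/40}.
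\end{equation}
In particular $W^M$ is bounded in $L^2(\rho;H^{-s})$.

\section{The explicit formula: Stability under rough forcing}\label{stab}

Let $I$ be a compact interval containing $0$. By a \emph{smooth path} we mean a map $v:I\to\V^\infty$ which is absolutely continuous with values in every $H^m$. Its \emph{defect} $r(t)\in\V^\infty$, and the size of the defect, are defined for almost every $t$ by
\[
v_t+Hv_{xx}=vv_x+r_x,\qquad \varepsilon_v(t)=\|r\|_{H^{-s}}+\|r\cdot Hv\|_{H^{-3/4}}.
\]

\subsection{The motion of the eigenfunctions}

\begin{lemma}\label{motion}
Let $v$ be a smooth path with $\sup_I\|v\|_{H^{-s}}\le K$. Then $L_{v(t)}$ has an orthonormal basis of eigenfunctions $\phi_a(t)$, with eigenvalues $\lambda_a(t)$, all absolutely continuous in $t$, such that almost everywhere
\[
|\partial_t\lambda_a|+|\partial_t(\phi_a,1)|+\big|\big(\partial_t-\ii(2\lambda_a+1)\big)(S\phi_a,\phi_b)\big|\lesssim_{a,b,K}\varepsilon_v(t).
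\]
\end{lemma}

\begin{proof}
Write $L=L_{v(t)}$ and $A=A_{v(t)}$. The eigenvalues are simple, and $L-D$ is a bounded operator depending linearly on $v\in H^1$. So by standard perturbation theory we can choose unit eigenfunctions $\phi_a(t)$ which are absolutely continuous with values in $H^1_+$. Set
\[
\eta_a=\partial_t\phi_a+\ii A\phi_a.
\]
The number $(\eta_a,\phi_a)$ is purely imaginary. After multiplying $\phi_a$ by a time dependent phase, we may assume that it vanishes.

By \eqref{identities} we have $\partial_tL=\ii[L,A]-\frac12T_{r_x}$. Differentiating $(L-\lambda_a)\phi_a=0$, we get
\begin{equation}\label{eta}
(L-\lambda_a)\eta_a=(\partial_t\lambda_a)\phi_a+\tfrac12T_{r_x}\phi_a.
\end{equation}
Pairing with $\phi_a$ gives $\partial_t\lambda_a=-\frac12(r_x\phi_a,\phi_a)$. Since $\|\phi_a\|_*\lesssim1$ by \eqref{lower}, Lemma \ref{key} yields $|\partial_t\lambda_a|\lesssim\varepsilon_v$.

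Next, given $y\in C^\infty_+$, let $z\perp\phi_a$ solve
\[
(L-\lambda_a)z=y-(y,\phi_a)\phi_a.
\]
The spectral gap gives $\|z\|_{L^2}\le\|y\|_{L^2}$. The equation and \eqref{lower} then give $\|z\|_{H^{1/2}}\lesssim\|y\|_{L^2}$, and the equation once more gives $\|z\|_*\lesssim\|y\|_{H^{1/2}}$. Since $\eta_a$ and $z$ are both orthogonal to $\phi_a$, it follows from \eqref{eta} and Lemma \ref{key} that
\begin{equation}\label{etabound}
|(\eta_a,y)|=|((L-\lambda_a)\eta_a,z)|=\tfrac12|(r_x\phi_a,z)|\lesssim\varepsilon_v\|y\|_{H^{1/2}}.
\end{equation}

Finally, the first two identities in \eqref{identities} show that $\partial_t(\phi_a,1)=(\eta_a,1)$ and
\begin{align*}
\partial_t(S\phi_a,\phi_b)&=\ii\big((AS-SA)\phi_a,\phi_b\big)+(S\eta_a,\phi_b)+(S\phi_a,\eta_b)\\
&=\ii(2\lambda_a+1)(S\phi_a,\phi_b)+(\eta_a,S^*\phi_b)+(S\phi_a,\eta_b).
\end{align*}
As $S$ and $S^*$ are bounded on $H^{1/2}_+$, the terms containing $\eta_a$ or $\eta_b$ are controlled by \eqref{etabound}.
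\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{stability}
Let $v^j$ be smooth paths, bounded in $L^\infty(I;H^{-s})$, with $\int_I\varepsilon_{v^j}\dd t\to0$. Suppose that $t_j\to t$ in $I$, and that $v^j(0)\to f$ and $v^j(t_j)\to h$ in $\V^{-s}$. Then
\begin{equation}\label{formula}
h_k=\Big(f,\big(Se^{\ii t(2L_f+1)}\big)^k1\Big)\qquad\text{for all }k\ge0.
\end{equation}
In particular $h$ is determined by $f$ and $t$.
\end{proposition}

The pairing makes sense because $S$ and $e^{\ii tL_f}$ preserve the form domain $H^{1/2}_+$.

\begin{proof}
Let $\lambda_a^j$ and $\phi_a^j$ be given by Lemma \ref{motion}. By Lemma \ref{gap} and a diagonal argument, we may assume that $\phi_a^j(0)\to\phi_a$ and $\phi_a^j(t_j)\to\psi_a$ in $L^2$, where $(\phi_a)$ and $(\psi_a)$ are orthonormal eigenbases of $L_f$ and $L_h$. By Lemma \ref{motion}, $\lambda_a^j$ converges uniformly on $I$ to a constant $\lambda_a$, which is therefore the $a$-th eigenvalue of both $L_f$ and $L_h$. Integrating the other two bounds of that lemma from $0$ to $t_j$, we find in the limit
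\[
(\psi_a,1)=(\phi_a,1),\qquad (S\psi_a,\psi_b)=e^{\ii t(2\lambda_a+1)}(S\phi_a,\phi_b).
\]
Let $U$ be the unitary operator with $U\psi_a=\phi_a$. The relations just obtained say that
\[
UL_h=L_fU,\qquad U1=1,\qquad US=Se^{\ii t(2L_f+1)}U.
\]
Hence $Ue_k=US^k1=(Se^{\ii t(2L_f+1)})^k1$. Since $U$ carries the form of $L_h$ to that of $L_f$, we conclude that
\[
h_k=-2(L_h1,e_k)=-2(L_f1,Ue_k)=(f,Ue_k).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{The flow, and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $0<\sigma\le s$, and let $v$ be a classical solution with $\|v(0)\|_{H^{-\sigma}}\le K$. We first bound $v(t)$ in $H^{-\sigma}$. The defect vanishes, so $\lambda_a$ and $(\phi_a,1)$ are constant by Lemma \ref{motion}. With $\kappa=\kappa(K)$, it follows that $L_{v(t)}+\kappa\ge\frac12$ for all $t$. Since $v_+=-2L_v1$, it also follows that
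\[
J=\big((L_v+\kappa)^{-2\sigma}v_+,v_+\big)=4\sum_a\lambda_a^2(\lambda_a+\kappa)^{-2\sigma}|(\phi_a,1)|^2
\]
is constant. By the L\"owner-Heinz inequality, $0<P\le P'$ implies $(P')^{-2\sigma}\le P^{-2\sigma}$. Applying this to \eqref{upper} at time $t$ and to \eqref{lower} at time $0$, we obtain
\[
\|v(t)\|_{H^{-\sigma}}^2\lesssim\big(\kappa+\|v(t)\|_{H^{-\sigma}}\big)^{2\sigma}J\lesssim\big(\kappa+\|v(t)\|_{H^{-\sigma}}\big)^{2\sigma}K^2.
\]
As $2\sigma<2$, this gives $\sup_t\|v(t)\|_{H^{-\sigma}}\lesssim_{\sigma,K}1$.

Now let $v^j$ be classical solutions with $v^j(0)\to f$ in $\V^{0-}$, and let $t_j\to t$. The sequence $v^j(t_j)$ is bounded in every $H^{-\sigma}$, and hence precompact in $\V^{0-}$. By Proposition \ref{stability}, its only limit point is given by \eqref{formula}. So it converges to an element of $\V^{0-}$ depending only on $(t,f)$, which we call $\Phi_tf$. Since this holds for all such sequences and $\V^\infty$ is dense, $\Phi$ is jointly continuous. The group law extends from $\V^\infty$ by continuity.

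(2) Let $u$ be an admissible solution. We may assume that its interval of definition $I$ is compact. The equation shows that each Fourier coefficient of $u$ is absolutely continuous. So $v^N=\Pi_Nu$ is a smooth path, and its defect is
\[
r^N=\tfrac12\big(\Pi_NW-W^N(u)\big).
\]
Both $\Pi_NW$ and $W^N(u)$ tend to $W$ in $L^1(I;H^{-s})$. Together with \eqref{flux}, this gives $\int_I\varepsilon_{v^N}\dd t\to0$. Moreover $v^N$ is bounded in $L^\infty(I;H^{-s})$, and $v^N(t)\to u(t)$ for each $t$. By Proposition \ref{stability}, $u(t)$ is given by \eqref{formula}. This proves uniqueness, and shows that $u(t)=\Phi_tf$ when $f\in\V^{0-}$.
\end{proof}

\subsection{The Hamiltonian structure and stationary solutions}
Let $\mathcal{X}=C(\R;\V^{-s})$, which is a Polish space under locally uniform convergence. Let $\mathcal{A}\subset\mathcal{X}$ be the set of admissible solutions which are bounded in $Z$ on bounded intervals. It is invariant under time translations. It is also a Borel set, since its defining conditions are expressed by countably many limits and suprema of continuous functions on $\mathcal{X}$.

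\begin{proposition}\label{stationary}
There is a finite Borel measure $Q$ on $\mathcal{X}$, concentrated on $\mathcal{A}$, under which $u(t)$ has distribution $\nu$ for every $t\in\R$.
\end{proposition}

\begin{proof}
\emph{Step 1: The truncated flows.} On the finite dimensional space $\Pi_N\V^\infty$, consider the equation
\[
u_t=X^N(u):=-H\partial_x^2\Pi_Nu+\tfrac12\partial_x\Pi_NW^N(u).
\]
This is the Hamiltonian equation for the restriction of $E$. Its flow conserves $E$ and $\int u^2$, so it is global, and it preserves Lebesgue measure by Liouville's theorem. Hence it preserves the measure with density $\zeta(\mathfrak{m}_N)e^{-2E}$, which is a constant multiple of the image of $\theta_N\dd\rho$ under $\Pi_N$.

Let $Q_N$ be the image of $\theta_N\dd\rho$ under the map sending $f$ to the solution with initial value $\Pi_Nf$. For every $t$ and every Borel function $F\ge0$, invariance and Proposition \ref{tz} give
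\begin{equation}\label{transfer}
\int F(u(t))\dd Q_N=\int F(\Pi_Nf)\,\theta_N\dd\rho\lesssim\|F(\Pi_Nf)\|_{L^{3/2}(\rho)}.
\end{equation}

\emph{Step 2: Compactness.} By \eqref{static}, $X^N$ is bounded in $L^2(\rho;H^{-3})$. So \eqref{transfer} gives
\begin{equation}\label{time}
\int\int_{-T}^T\|u_t\|_{H^{-3}}^{4/3}\dd t\dd Q_N\lesssim T.
\end{equation}

Under $\rho$, the quantity $Y_d(f)$ is the average of $2^d$ independent copies of $|g_1|^4/(16\pi^2)$, whose mean is less than $1$. We also have $Y_d(\Pi_Nf)\le Y_d(f)$. The usual moment bounds for sums of independent variables therefore give
\[
\big\|(Y_d(\Pi_Nf)-1)_+\big\|_{L^p(\rho)}\lesssim_p2^{-d/2},\qquad p<\infty.
\]
Put $F_d=(Y_d-1)_+^{10}$. Along a truncated solution,
\[
|\partial_tF_d|\le40\,(Y_d-1)_+^9\cdot2^{-d}\sum_{2^d\le n<2^{d+1}}n^2|u_n|^3|X^N_n(u)|.
\]
We have $\|X_n^N\|_{L^2(\rho)}\lesssim n^3$ and $\|f_n\|_{L^p(\rho)}\lesssim_pn^{-1/2}$. By \eqref{transfer} and H\"older's inequality, the integral of the right hand side with respect to $Q_N$ is $\lesssim2^{-9d/2}\,2^{4d}=2^{-d/2}$. Now use
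\[
\sup_{|t|\le T}F_d(u(t))\le F_d(u(0))+\int_{-T}^T|\partial_tF_d|\dd t
\]
and sum over $d$. This yields
\begin{equation}\label{space}
\int\sup_{|t|\le T}\|u(t)\|_Z^{40}\dd Q_N\lesssim1+T.
\end{equation}

Bounded subsets of $Z$ are precompact in $\V^{-s}$. So \eqref{time}, \eqref{space} and the Arzel\`a-Ascoli theorem show that the measures $Q_N$ are tight on $\mathcal{X}$. By Prokhorov's theorem, a subsequence converges weakly to some $Q$. Since $\Pi_Nf\to f$ and $\theta_N\to\theta$ in $L^1(\rho)$, the equality in \eqref{transfer} shows that $u(t)$ has distribution $\nu$ under $Q$. The integrand in \eqref{space} is lower semicontinuous on $\mathcal{X}$, so that bound also holds for $Q$.

\emph{Step 3: The nonlinearity and admissibility.} Each $u(t)$ has distribution $\theta\dd\rho$, with $\theta\in L^2(\rho)$. By Fubini's theorem and \eqref{static}, for $M\ge N$ we have
\[
\int\int_{-T}^T\Big(\|W^M-W^N\|_{H^{-s}}+\big\|(\Pi_NW^M-W^N)\cdot H\Pi_Nu\big\|_{H^{-3/4}}\Big)\dd t\dd Q\lesssim TN^{-1/40},
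\]
where $W^N=W^N(u(t))$. The right hand side is summable over dyadic $N$. Taking $M=2N$ in the first term, we see that $W^N(u)$ converges in $L^1_{\mathrm{loc}}(\R;H^{-s})$ to some $W$, for $Q$-almost every $u$. Letting $M\to\infty$ in the second term by Fatou's lemma, and then summing over $N$, we obtain \eqref{flux} for $Q$-almost every $u$.

\emph{Step 4: The equation.} Fix $n$ and $t$, and define a continuous function on $\mathcal{X}$ by
\[
G^M(u)=u_n(t)-u_n(0)+\int_0^t\Big(\ii n|n|u_n-\frac{\ii n}2W_n^M(u)\Big)\dd t'.
\]
If $N\ge\max(M,|n|)$, then $Q_N$-almost everywhere we have
\[
G^M(u)=\frac{\ii n}2\int_0^t\big(W^N_n(u)-W^M_n(u)\big)\dd t'.
\]
Hence $\int|G^M|\dd Q_N\lesssim_{n,t}M^{-1/40}$ by \eqref{transfer} and \eqref{static}, and this bound passes to the weak limit $Q$. Summing over $M$, we find that $G^M(u)\to0$ for all $n$ and all rational $t$, for $Q$-almost every $u$. By Step 3 and continuity in $t$, this is the integrated form of $u_t+Hu_{xx}=\frac12W_x$. Thus $Q$ is concentrated on $\mathcal{A}$.
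\end{proof}

\subsection{Invariance of the Gibbs measure}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main}(1), the map $f\mapsto\Phi f=(\Phi_tf)_{t\in\R}$ is continuous from $\V^{0-}$ to $\mathcal{X}$. Define
\[
\Sigma=\{f\in\V^{0-}:\Phi f\in\mathcal{A}\}.
\]
This is a Borel set which does not depend on $\zeta$. The group law and the translation invariance of $\mathcal{A}$ give $\Phi_t\Sigma=\Sigma$ for every $t$. For $f\in\Sigma$, the function $\Phi f$ is an admissible solution which is locally bounded in $Z$, and by Theorem \ref{main}(2) it is the only admissible solution with initial value $f$.

Let $Q$ be as in Proposition \ref{stationary}. Every $u\in\mathcal{A}$ has $u(0)\in Z\subset\V^{0-}$, so Theorem \ref{main}(2) gives $u=\Phi(u(0))$, and in particular $u(0)\in\Sigma$. Hence $\nu$ is concentrated on $\Sigma$. Moreover, for every Borel set $B\subset\V^{0-}$ and every $t$,
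\[
\nu(\Phi_t^{-1}B)=Q\{u:\Phi_t(u(0))\in B\}=Q\{u:u(t)\in B\}=\nu(B).
\]

Finally, for a positive integer $\ell$ choose $\zeta$ equal to $1$ on $[-\ell,\ell]$. Then $\theta>0$ on $\{|\mathfrak{m}|\le\ell\}$, so $\rho$-almost every point of this set lies in $\Sigma$. Since $\mathfrak{m}$ is finite almost surely, letting $\ell\to\infty$ gives $\rho(\Sigma)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFS89} L. Abdelouhab, J. L. Bona, M. Felland and J.-C. Saut, \emph{Nonlocal models for nonlinear, dispersive waves}, Phys. D 40 (1989), 360--392.

\bibitem{AC90} S. Albeverio and A.-B. Cruzeiro, \emph{Global flows with invariant (Gibbs) measures for Euler and Navier-Stokes two dimensional fluids}, Comm. Math. Phys. 129 (1990), 431--444.

\bibitem{Ba24} R. Badreddine, \emph{On the global well-posedness of the Calogero-Sutherland derivative nonlinear Schr\"odinger equation}, Pure Appl. Anal. 6 (2024), 379--414.

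\bibitem{BK79} T. L. Bock and M. D. Kruskal, \emph{A two-parameter Miura transformation of the Benjamin-Ono equation}, Phys. Lett. A 74 (1979), 173--176.

\bibitem{Bo94} J. Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{BTT18} N. Burq, L. Thomann and N. Tzvetkov, \emph{Remarks on the Gibbs measures for nonlinear dispersive equations}, Ann. Fac. Sci. Toulouse Math. (6) 27 (2018), 527--597; arXiv:1412.7499.

\bibitem{De15} Y. Deng, \emph{Invariance of the Gibbs measure for the Benjamin-Ono equation}, J. Eur. Math. Soc. 17 (2015), 1107--1198. Theorem numbers refer to arXiv:1210.1542.

\bibitem{DR00} J. Duchon and R. Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier-Stokes equations}, Nonlinearity 13 (2000), 249--255.

\bibitem{Ge23} P. G\'erard, \emph{An explicit formula for the Benjamin-Ono equation}, Tunis. J. Math. 5 (2023), 593--603.

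\bibitem{GK21} P. G\'erard and T. Kappeler, \emph{On the integrability of the Benjamin-Ono equation on the torus}, Comm. Pure Appl. Math. 74 (2021), 1685--1747.

\bibitem{GKT23} P. G\'erard, T. Kappeler and P. Topalov, \emph{Sharp well-posedness results of the Benjamin-Ono equation in $H^s(\mathbb{T},\mathbb{R})$ and qualitative properties of its solutions}, Acta Math. 231 (2023), 31--88.

\bibitem{GP23} P. G\'erard and A. Pushnitski, \emph{Unbounded Hankel operators and the flow of the cubic Szeg\H{o} equation}, Invent. Math. 232 (2023), 995--1026.

\bibitem{KLV24} R. Killip, T. Laurens and M. Vi\c{s}an, \emph{Sharp well-posedness for the Benjamin-Ono equation}, Invent. Math. 236 (2024), 999--1054.

\bibitem{KMV20} R. Killip, J. Murphy and M. Vi\c{s}an, \emph{Invariance of white noise for KdV on the line}, Invent. Math. 222 (2020), 203--282.

\bibitem{LRS88} J. Lebowitz, H. Rose and E. Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Stat. Phys. 50 (1988), 657--687.

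\bibitem{Mo08} L. Molinet, \emph{Global well-posedness in $L^2$ for the periodic Benjamin-Ono equation}, Amer. J. Math. 130 (2008), 635--683.

\bibitem{Na79} A. Nakamura, \emph{B\"acklund transform and conservation laws of the Benjamin-Ono equation}, J. Phys. Soc. Japan 47 (1979), 1335--1340.

\bibitem{Tal21} B. Talbut, \emph{Low regularity conservation laws for the Benjamin-Ono equation}, Math. Res. Lett. 28 (2021), 889--905.

\bibitem{Ta04} T. Tao, \emph{Global well-posedness of the Benjamin-Ono equation in $H^1(\mathbf{R})$}, J. Hyperbolic Differ. Equ. 1 (2004), 27--49.

\bibitem{Tz10} N. Tzvetkov, \emph{Construction of a Gibbs measure associated to the periodic Benjamin-Ono equation}, Probab. Theory Related Fields 146 (2010), 481--514.

\bibitem{Wu16} Y. Wu, \emph{Simplicity and finiteness of discrete spectrum of the Benjamin-Ono scattering operator}, SIAM J. Math. Anal. 48 (2016), 1348--1367.

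\end{thebibliography}

\end{document}
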